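\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{operation}{Operation}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\MS}{\textsc{Minimum Support}}
\DeclareMathOperator{\poly}{poly}

\title{On the Complexity of Hypergraph Supports\\ That Are Almost Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A support of a hypergraph is a graph on the same vertices in which every hyperedge induces a connected subgraph. Finding a support with the fewest edges is a basic problem of network design and of community-aware network sparsification. For a connected hypergraph with $n$ vertices and $c$ hyperedges, write the optimum as $n-1+t$. The case $t=0$ is classical, and Herrendorf, Komusiewicz, Morawietz, and Sommer [MFCS~'24] asked whether the problem is polynomial-time solvable for every constant~$t$.

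First, we determine the exact threshold: the problem is polynomial-time solvable for $t\le1$ and NP-complete for every fixed $t\ge2$. Our reduction encodes the chromatic number of a graph in~$t$, so $t$ is also NP-hard to approximate within $n^{1-\varepsilon}$.

We then show that supports of almost optimal size can still be found. For every $\varepsilon>0$, we compute in polynomial time a support with $(1+\varepsilon)n+\Oh(t\log(c/\varepsilon))$ edges, where the previous guarantee was $\Oh((n+t)\log c)$. This gives a PTAS for $t=o(n/\log c)$, and we show that this range is optimal unless $\mathrm{P}=\mathrm{NP}$. Finally, for every fixed~$t$ we compute in polynomial time a support with $n+\Oh(n^{1-\delta})$ edges for some $\delta=\delta(t)>0$.
\end{abstract}

\section{Introduction}

Many network design tasks specify groups of nodes, each of which must be able to communicate without outside help. The groups may be the subscribers of a topic in a publish/subscribe system~\cite{CMTV07}, the bundles of a combinatorial auction~\cite{CDS04}, or the communities of a social network~\cite{GRTT17}. They form a hypergraph $H=(V,\mc)$, whose hyperedges we call \emph{communities}. A \emph{support} of~$H$ is a graph on~$V$ in which every community induces a connected subgraph.

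\begin{quote}
\MS\\[2pt]
\textbf{Input:} A hypergraph $H$ with $n$ vertices and $c$ communities, and an integer $\ell$.\\
\textbf{Question:} Does $H$ have a support with at most $\ell$ edges?
\end{quote}

This is the case of the sparsification problem \textsc{Connectivity NWS}~\cite{GRTT17,HKMS24} in which the input graph is a clique with unit weights. It is also known as \textsc{Subset Interconnection Design} and as \textsc{Minimum Topic-Connected Overlay}.

A support of a connected hypergraph has at least $n-1$ edges. We call the number of further edges its \emph{excess}; this is its feedback edge number. Let $t=t(H)$ be the smallest excess of a support of~$H$. For $t=0$ an optimal support can be found in polynomial time, and it is natural to hope that this extends to supports with few cycles. Herrendorf, Komusiewicz, Morawietz, and Sommer~\cite{HKMS24} proved such an extension for the variant in which every community must contain a spanning star. They asked whether \MS{} is polynomial-time solvable for every constant~$t$.

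We answer this question and determine when near-optimal supports can be computed instead. Our three main results are the following.
\begin{itemize}
\item Supports with at most $n$ edges can be found in polynomial time, but it is NP-complete to decide whether there is one with $n+1$ edges. Moreover, approximating $t$ is at least as hard as approximating the chromatic number.
\item For every $\varepsilon>0$, a support of excess $\varepsilon n+\Oh(t\log(c/\varepsilon))$ can be computed in polynomial time. Unless $\mathrm{P}=\mathrm{NP}$, the first term cannot be replaced by $n^{1-\varepsilon}$, and the second cannot be replaced by $o(t\log c)$.
\item For every fixed $t$, a support of excess $\Oh(n^{1-\delta})$ can be computed in polynomial time, where $\delta>0$ depends only on~$t$. Polynomial-time algorithms for coloring 3-colorable graphs give guarantees of the same form, and by our reduction a guarantee of $n^{o(1)}$ for $t=2$ would carry over to that problem.
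\end{itemize}

\paragraph{Known Results.}
\MS{} is NP-hard even for communities of size at most three~\cite{DM88}. Tree supports can be found in polynomial time~\cite{TY84}, also with minimum weight~\cite{KS03,KMN14}. So can supports that are cycles~\cite{BL76,Tuc71} or cacti~\cite{BCPS10}; the cactus algorithm does not minimize the number of cycles. Chen et al.~\cite{CKN15} showed fixed-parameter tractability for $t$ plus the largest community size. Hence a hardness proof for constant $t$ needs large communities. When only the edges of a given graph may be used, the case $t=1$ is NP-hard by a reduction from \textsc{Hamiltonian Cycle}~\cite{HKMS24}. That reduction depends on the missing edges and does not apply to \MS.

The greedy algorithm is an $\Oh(\log c)$-approximation, and a logarithmic factor is unavoidable in general~\cite{AAR15,CMTV07,HHI12}. To our knowledge, no better ratio was known for unrestricted communities under any assumption of the form $t\le t_0$ with $t_0\ge1$.

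A related line of work concerns intersection graphs of connected subgraphs of subdivisions of a fixed graph. Recognizing them is NP-hard when the fixed graph has two cycles~\cite{CTVZ21,ACD22}, and a Helly version of the unicyclic case is polynomial-time solvable~\cite{ACD22}. There the points of the host graph and its shape are treated differently: the points may be chosen freely, while the shape is prescribed. For supports, the points are given and only the number of cycles is bounded.

\paragraph{Our Results and Organization of the Work.}
In Section~\ref{sec:prelim} we show that, once dominated vertices have been set aside, the remaining vertices lie on $\Oh(t)$ paths of an unknown graph that we call a skeleton. All our algorithms use this fact.

Section~\ref{sec:threshold} establishes the threshold. The reduction is short and turns the paths of a support into color classes. In Section~\ref{sec:approx} we give the general approximation algorithm and the matching lower bounds. The algorithm repeatedly removes a path that behaves like a part of the skeleton, and pays one unit of excess for each. Section~\ref{sec:fixed} treats fixed~$t$, where we find such paths with polynomially many vertices. To do so, we combine a recursion in the style of Wigderson's coloring algorithm~\cite{Wig83} with a bound on the VC-dimension of the ordering constraints. Table~\ref{tab:results} lists the results.

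\begin{table}[t]
\caption{Polynomial-time guarantees and lower bounds for \MS.}
\label{tab:results}
\centering\small\medskip
\begin{tabular}{lll}
Range of $t$ & Algorithm & Lower bound\\ \hline
$t\le1$ & optimal (Thm.~\ref{thm:one}) & \\
fixed $t\ge2$ & excess $\Oh(n^{1-\delta})$ (Thm.~\ref{thm:fixed}) & NP-hard (Cor.~\ref{cor:hard})\\
$t=o(n/\log c)$ & PTAS (Cor.~\ref{cor:ptas}) & no PTAS for $t\le\beta n/\ln c$ (Prop.~\ref{prop:lower})\\
arbitrary & excess $\varepsilon n+\Oh(t\log(c/\varepsilon))$ (Thm.~\ref{thm:approx}) & both terms needed (Sec.~\ref{sec:lower})\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries and Basic Observations}
\label{sec:prelim}

\paragraph{Preliminaries.}
We write $[k]$ for $\{1,\dots,k\}$. Graphs are simple unless we say otherwise. For a graph~$G$, we let $G[C]$ be the subgraph induced by $C\cap V(G)$. An edge set $F$ is identified with the graph $(V,F)$. The excess of a connected graph $G$ is $|E(G)|-|V(G)|+1$. We assume that $H$ is connected, since its components can be treated separately. Then every support is connected.

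A set is an \emph{interval} of an ordering if those of its elements that occur in the ordering are consecutive. This includes the case that none occurs. Given a set family, one can find in polynomial time a linear or cyclic ordering in which all its sets are intervals, or report that none exists~\cite{BL76,Tuc71}.

Let $G$ be a connected graph of minimum degree at least two that is not a cycle. Its \emph{branch vertices} are those of degree at least three. The edges of $G$ split into \emph{threads}: paths whose ends are branch vertices and whose inner vertices have degree two. We allow the two ends to coincide, and then call the thread \emph{closed}. If $G$ has excess $t$, then $\sum_v(\deg(v)-2)=2t-2$. Suppressing the vertices of degree two gives the following.

\begin{observation}\label{obs:threads}
If $G$ has excess $t$ and $b$ branch vertices, then $b\le2t-2$, and $G$ has $b+t-1\le3t-3$ threads. At most $t$ of them are closed.
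\end{observation}

\paragraph{Basic Observations.}
Our algorithms maintain a set $W\subseteq V$ of \emph{active} vertices and an edge set~$F$. We call $(W,F)$ a \emph{partial solution} if, for every community $C$, the graph $F[C]$ is connected or each of its components contains an active vertex. The pair $(V,\emptyset)$ is a partial solution, and the next observation follows from the definition.

\begin{observation}\label{obs:complete}
Let $(W,F)$ be a partial solution. Let $A$ be an edge set such that, for every community $C$, the set $C\cap W$ lies in one component of $A[C]$. Then $F\cup A$ is a support.
\end{observation}

Our first operation is the familiar removal of dominated vertices, as used in tests for tree supports. Rules of this kind do not preserve the optimum in general~\cite{CKN15}. For this reason, inactive vertices remain available as endpoints of edges.

\begin{operation}\label{op:dom}
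Let $u$ and $v$ be distinct active vertices such that $u$ belongs to every community $C$ with $v\in C$ and $|C\cap W|\ge2$. Add $\{u,v\}$ to $F$ and remove $v$ from $W$.
\end{operation}

This preserves partial solutions. Indeed, if $v\in C$ and $F[C]$ is disconnected, then $|C\cap W|\ge2$, so $u\in C$ and the new edge joins $v$ to an active vertex of~$C$.

Throughout the paper, $(W_0,F_0)$ denotes the result of applying Operation~\ref{op:dom} exhaustively to $(V,\emptyset)$. The set $F_0$ is a forest with $n-|W_0|$ edges, and each of its trees contains one vertex of~$W_0$. For $v\in V$, let the \emph{root} $\rho(v)$ be the vertex of $W_0$ in the tree of~$v$. Call a community $C$ \emph{open} if $|C\cap W_0|\ge2$. An open community has two active vertices at all times. Following the edges from $v$ to its root thus gives
\begin{equation}\label{eq:root}
v\in C\ \Longrightarrow\ \rho(v)\in C\qquad\text{for every open community } C.
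\end{equation}

A \emph{skeleton} is a connected graph $S$ with $W_0\subseteq V(S)\subseteq V$ such that, for every open community $C$, the set $C\cap W_0$ lies in one component of $S[C]$.

\begin{lemma}\label{lem:skeleton}
If $|W_0|\ge2$, then there is a skeleton of excess at most $t(H)$ in which every vertex has degree at least two and every vertex outside $W_0$ has degree at least three.
\end{lemma}
\begin{proof}
Every support is a skeleton. Among the skeletons of excess at most $t(H)$, choose one, $S$, with the fewest vertices.

Suppose that $v\notin W_0$ has degree at most two. Delete $v$, and if it had two nonadjacent neighbors, join them. This gives a smaller skeleton without increasing the excess, a contradiction.

Suppose that $x\in W_0$ has a single neighbor $v$. Every open community that contains $x$ contains~$v$, and hence contains $\rho(v)$ by~\eqref{eq:root}. Since Operation~\ref{op:dom} no longer applies, $\rho(v)=x$. Thus $v\notin W_0$, and by~\eqref{eq:root} the vertices $x$ and $v$ lie in the same open communities. Deleting $x$ and renaming $v$ to $x$ gives a smaller skeleton of the same excess, again a contradiction.
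\end{proof}

\section{The Threshold Is at Two Cycles}
\label{sec:threshold}

\subsection{An Algorithm for \texorpdfstring{$t\le1$}{t at most 1}}

\begin{theorem}\label{thm:one}
In polynomial time, one can compute a minimum support of $H$ or correctly report that $t(H)\ge2$.
\end{theorem}
\begin{proof}
If $|W_0|=1$, then $F_0$ is a spanning tree, and it is a support by Observation~\ref{obs:complete}. Otherwise, the skeleton of Lemma~\ref{lem:skeleton} contains a cycle, so $t(H)\ge1$. If $t(H)=1$, then this skeleton is a cycle. All its vertices have degree two, so its vertex set is $W_0$, and every community is an interval of its cyclic order.

We therefore search for a cyclic ordering of $W_0$ in which all communities are intervals. If there is none, then $t(H)\ge2$. If there is one, then the corresponding cycle together with $F_0$ has at most $n$ edges and is a support by Observation~\ref{obs:complete}.
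\end{proof}

In the same way, if the skeleton of Lemma~\ref{lem:skeleton} is a cycle, then $t(H)\le1$. So for $t(H)\ge2$ it has branch vertices, and Observation~\ref{obs:threads} applies to it.

\subsection{A Reduction from Graph Coloring}

\begin{theorem}\label{thm:coloring}
Given a graph $\Gamma$ with $\nu$ vertices and $\mu\ge1$ edges, one can construct in polynomial time a connected hypergraph $H$ with $7\nu$ vertices and $8\nu+4\mu$ communities such that
\[
t(H)=1+\lceil\chi(\Gamma)/3\rceil .
\]
Moreover, every support of excess $t'$ yields in polynomial time a proper coloring of $\Gamma$ with at most $3(t'-1)$ colors.
\end{theorem}
\begin{proof}
\textbf{Construction:} The set $V$ contains two vertices $a_0$ and $a_1$ for each $a\in V(\Gamma)$, and $5\nu$ \emph{spare} vertices. The communities are
\begin{enumerate}
\item $V\setminus\{v\}$ for each $v\in V$,
\item $\{a_0,a_1\}$ for each $a\in V(\Gamma)$, and
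\item $V\setminus\{a_i,b_j\}$ for each $\{a,b\}\in E(\Gamma)$ and all $i,j\in\{0,1\}$.
\end{enumerate}
Communities of the first type force 2-connectivity, as in the \textsc{Hamiltonian Cycle} reduction of~\cite{HKMS24}. Those of the third type force adjacent vertices of $\Gamma$ onto different threads.

\textbf{From colorings to supports:} Let $h=\lceil\chi(\Gamma)/3\rceil$. Take a loopless multigraph $K$ with $2h$ vertices and $3h$ edges that stays connected when any one vertex or any two edges are deleted. For $h=1$, use three parallel edges. For $h\ge2$, use the cycle of length $2h$ with opposite vertices joined, which is 3-connected.

Identify the vertices of $K$ with spare vertices. Assign the color classes of an optimal coloring to distinct edges of~$K$. For each $a\in V(\Gamma)$, subdivide the edge of its color by the two adjacent vertices $a_0,a_1$. Use the remaining spare vertices as further subdivision vertices, at least one on every edge of $K$ and none between $a_0$ and~$a_1$. This is possible since $5h\le5\nu$.

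The resulting graph on $V$ is simple and has excess $h+1$. It stays connected after deleting any one vertex, and after deleting two subdivision vertices from different edges of~$K$. Hence it is a support.

\textbf{From supports to colorings:} Let $G$ be a support of excess $t'$. Then $G$ is 2-connected. If $G$ were a cycle, then for an edge $\{a,b\}$ of $\Gamma$ each $a_i$ would be adjacent to each $b_j$. This gives a cycle of length four, which is impossible since $|V|>4$. So $G$ has branch vertices and at most $3(t'-1)$ threads. By 2-connectivity, no thread is closed.

Color each $a\in V(\Gamma)$ with the thread that contains the edge $\{a_0,a_1\}$. Suppose that adjacent vertices $a$ and $b$ receive the same thread~$P$. Since $\{a_0,a_1\}$ and $\{b_0,b_1\}$ are disjoint edges of $P$, the two outermost of these four vertices are $a_i$ and $b_j$ for some $i,j$. Deleting $a_i$ and $b_j$ separates the two other vertices from every vertex outside~$P$. There is a vertex outside $P$, because an end of $P$ has at least three neighbors and at most two of them are on~$P$. Hence $G[V\setminus\{a_i,b_j\}]$ is disconnected, a contradiction.

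The coloring is therefore proper, and $t'\ge1+\lceil\chi(\Gamma)/3\rceil$.
\end{proof}

\begin{corollary}\label{cor:hard}
\leavevmode
\begin{enumerate}
\item For every fixed $t_0\ge2$, deciding whether $t(H)\le t_0$ is NP-complete. Under the Exponential Time Hypothesis, it cannot be done in $2^{o(n+c)}$ time.
\item For every $\varepsilon>0$, it is NP-hard to approximate $t(H)$ within a factor of $n^{1-\varepsilon}$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $t(H)\le t_0$ if and only if $\Gamma$ is $(3t_0-3)$-colorable. For every fixed number of colors that is at least three, colorability is NP-complete and has no $2^{o(\nu+\mu)}$-time algorithm under the hypothesis~\cite{IPZ01}. For the second statement, $t(H)=\Theta(\chi(\Gamma))$ and $n=7\nu$, and $\chi(\Gamma)$ is NP-hard to approximate within $\nu^{1-\varepsilon}$ for every $\varepsilon>0$~\cite{Zuc07}.
\end{proof}

Other hardness results for coloring transfer in the same way. A recent preprint~\cite{OAI26} shows that, for every $\eta>0$, it is NP-hard to distinguish 3-colorable graphs from graphs whose independent sets all have fewer than $\eta\nu$ vertices. With Theorem~\ref{thm:coloring}, this implies that it is NP-hard to distinguish $t(H)=2$ from $t(H)>K$ for every constant~$K$. We do not use that preprint elsewhere.

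\section{Approximating the Number of Edges}
\label{sec:approx}

\subsection{The Algorithm}

\begin{theorem}\label{thm:approx}
For every integer $s\ge1$, one can compute in $n^{s}\cdot\poly(n+c)$ time a support of excess at most
\[
n/s+5t\ln s+9t\ln c+29t .
\]
The algorithm does not need to know $t=t(H)$.
\end{theorem}

By Theorem~\ref{thm:one}, we may assume $t\ge2$. We fix a skeleton $S$ as in Lemma~\ref{lem:skeleton}, which is used only in the analysis. As long as many vertices are active, some thread of $S$ contains many of them. We cannot identify this thread, but any path with the same local behavior is equally useful. Deactivating the inner vertices of such a path does no harm, because $S$ still connects the remaining active vertices.

Let $P=(p,x_1,\dots,x_j,q)$ with $j\ge1$ be a sequence of distinct active vertices, viewed as a path. We call $P$ \emph{removable} if, for every community $C$, each component of $P[C]$ contains $p$, or contains $q$, or contains all of $C\cap W$.

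\begin{operation}\label{op:path}
Let $(p,x_1,\dots,x_j,q)$ be a removable path. Add its $j+1$ edges to $F$ and remove $x_1,\dots,x_j$ from $W$.
\end{operation}

This preserves partial solutions. To see this, let $F[C]$ be disconnected, so that each of its components contains an active vertex. If a component of $P[C]$ contains $C\cap W$, then $F[C]$ becomes connected. Otherwise, every $x_i\in C$ is joined within $C$ to $p$ or $q$, and these stay active.

\begin{lemma}\label{lem:removable}
Let $W\subseteq W_0$, and list the active inner vertices of a thread of $S$ in their order along the thread. Any three or more consecutive entries form a removable path.
\end{lemma}
\begin{proof}
Let $P=(p,x_1,\dots,x_j,q)$ consist of consecutive entries, and let $(x_a,\dots,x_b)$ be a component of $P[C]$ that contains neither $p$ nor~$q$. If $C$ is not open, then $C\cap W=\{x_a\}$ and we are done. So let $C$ be open. The predecessor of $x_a$ and the successor of $x_b$ in $P$ are not in~$C$. The component of $S[C]$ that contains $x_a$ therefore lies strictly between these two vertices on the thread. Since $S$ is a skeleton, this component contains $C\cap W$. Hence $C\cap W=\{x_a,\dots,x_b\}$.
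\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
\textbf{Algorithm:} Start with $(W_0,F_0)$. While there is a removable path with at most $s$ inner vertices, apply Operation~\ref{op:path} to a longest such path. Afterwards, complete $F$ greedily: as long as $F$ is not a support, add an edge that decreases the total number of components of the graphs $F[C]$ as much as possible.

\textbf{Number of paths:} Consider an application of Operation~\ref{op:path} with $w$ active vertices, and suppose $w\ge20t$. By Observation~\ref{obs:threads}, some thread of $S$ has at least
\[
\frac{w-2t}{3t}\ \ge\ \frac{w}{5t}+2
\]
active inner vertices. By Lemma~\ref{lem:removable}, the application deactivates at least $\min\{s,w/(5t)\}$ vertices.

At most $n/s$ applications deactivate $s$ vertices, and at most $20t$ applications start with $w<20t$. Every other application starts with $20t\le w<5ts$ and multiplies $w$ by at most $1-1/(5t)$. If there are $a\ge1$ of these, then $20t\le5ts\cdot e^{-(a-1)/(5t)}$, so $a\le1+5t\ln(s/4)\le5t\ln s$.

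Operations~\ref{op:dom} and~\ref{op:path} add one edge per deactivated vertex, and Operation~\ref{op:path} adds one more edge per application. At least one vertex stays active. Before the greedy phase, we thus have
\[
|F|\le n-1+n/s+5t\ln s+20t .
\]

\textbf{Greedy phase:} When this phase starts, every thread of $S$ has at most two active inner vertices, by Lemma~\ref{lem:removable}. Suppress all inactive vertices of degree two in~$S$, and discard loops and repeated edges. Each thread leaves at most three edges, so we obtain a set $A^*$ of at most $9t$ edges. A path of $S[C]$ between two active vertices becomes a path of $A^*[C]$. By Observation~\ref{obs:complete}, $F\cup A^*$ is a support.

For an edge set $A$, let $f(A)$ be the amount by which adding $A$ to $F$ decreases the total number of components of the graphs $F[C]$. The function $f$ is a sum of $c$ matroid rank functions. It is therefore integral, monotone, and submodular, and $f(\{e\})\le c$ for every edge~$e$. It attains its maximum exactly when $F\cup A$ is a support. By Wolsey's theorem on submodular covering~\cite{Wol82}, the greedy phase adds at most $(1+\ln c)\,|A^*|\le9t+9t\ln c$ edges. Summing up gives the stated excess.

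\textbf{Running time:} There are fewer than $n$ applications of Operation~\ref{op:path}, and for each we test at most $n^{s+2}$ sequences of each length. All other steps take polynomial time.
\end{proof}

Every support has at least $n-1$ edges, and instances of bounded size can be solved exactly. Choosing $s=\lceil2/\varepsilon\rceil$ gives the following.

\begin{corollary}\label{cor:ptas}
\MS{} has a polynomial-time approximation scheme on every class of instances with $t=o(n/\log c)$. It has a constant-factor approximation on every class with $t=\Oh(n/\log c)$.
\end{corollary}

\subsection{Lower Bounds}
\label{sec:lower}

The instances of Theorem~\ref{thm:coloring} have $c=\Oh(n^2)$ and $t\ge2$. On them, a support of excess $n^{1-\varepsilon}+\Oh(t\log c)$ approximates $t$ within $\Oh(n^{1-\varepsilon})$. By Corollary~\ref{cor:hard}, the term $n/s$ in Theorem~\ref{thm:approx} thus cannot be replaced by $n^{1-\varepsilon}$ unless $\mathrm{P}=\mathrm{NP}$. For the term $t\ln c$, we use the \textsc{Hitting Set} construction of Angluin et al.~\cite{AAR15}, together with padding.

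\begin{proposition}\label{prop:lower}
Assume $\mathrm{P}\ne\mathrm{NP}$.
\begin{enumerate}
\item There is a constant $\xi>0$ such that, for every constant $K$, no polynomial-time algorithm always finds a support with at most $Kn+\xi t\ln c$ edges.
\item For every $\beta>0$, \MS{} has no polynomial-time approximation scheme on the instances with $t\le\beta n/\ln c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal F$ be a family of nonempty subsets of a set $U$, let $\sigma=|U|+|\mathcal F|$, and let $\tau$ be the minimum size of a hitting set. For some constant $\alpha>0$, it is NP-hard to distinguish $\tau\le k$ from $\tau\ge\alpha k\ln\sigma$, where $k\in[\sigma]$ is part of the input~\cite{RS97,DS14}. We may assume that $\sigma$ is larger than any given constant.

Let $N=|U|^2$ and $V=U\cup\{x_1,\dots,x_N\}$. The communities are all pairs in $U$ and all sets $Q\cup\{x_i\}$ with $Q\in\mathcal F$. A graph is a support if and only if $U$ is a clique and the neighbors of each $x_i$ hit~$\mathcal F$. So the optimum is $\binom{|U|}{2}+N\tau$, and $N(\tau-2)\le t\le N\tau$. The two cases give
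\[
t\le Nk\qquad\text{and}\qquad t\ge\tfrac{\alpha}{2}Nk\ln\sigma,
\]
respectively. Also, $n\le2N$ and $c\le\sigma^4$.

For the first statement, let $\xi=\alpha/16$. In the first case, the algorithm would return at most $2KN+\frac{\alpha}{4}Nk\ln\sigma<\frac{\alpha}{2}Nk\ln\sigma$ edges. This is impossible in the second case.

For the second statement, fix $u\in U$ and add new vertices $y$, each with the community $\{u,y\}$, until $n=\lceil4Nk\ln\sigma/\beta\rceil$. This leaves $t$ unchanged, and still $c\le\sigma^4$. In the first case, $t\le\beta n/(4\ln\sigma)\le\beta n/\ln c$, so the optimum is $(1+o(1))n$. In the second case, $t\ge\alpha\beta n/9$. An approximation with ratio $1+\alpha\beta/10$ would distinguish the cases.
\end{proof}

\section{Polynomially Sublinear Excess for Fixed \texorpdfstring{$t$}{t}}
\label{sec:fixed}

\begin{theorem}\label{thm:fixed}
There is an absolute constant $\gamma\in(0,1)$ such that the following holds for every fixed~$t$. Given a hypergraph $H$ with $t(H)\le t$, one can compute in deterministic polynomial time a support of excess $\Oh(n^{1-\delta})$, where $\delta=\gamma^{6t}$.
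\end{theorem}

For this bound we need paths with polynomially many vertices, so exhaustive search is too slow. We first guess the branch vertices of the skeleton. This leaves a partition problem whose classes must satisfy ordering constraints. We then show that these constraints are described by a ternary relation of low complexity, and use this to find one large class at a time.

\subsection{Reduction to a Partition Problem}

By Theorem~\ref{thm:one}, we may assume $t(H)\ge2$. Let $S$ be a skeleton as in Lemma~\ref{lem:skeleton}. Let $B$ consist of the branch vertices of $S$, their roots, and one inner vertex of each closed thread. Then $|B|\le5t$, $V(S)=W_0\cup B$, and $\rho(b)\in B\cap W_0$ for all $b\in B$. Cutting $S$ at the vertices of $B$ splits it into $k\le|B|+t-1\le6t$ paths $S_1,\dots,S_k$. The path $S_j$ has distinct ends $p_j,q_j\in B$, and its inner vertices lie in $W_0\setminus B$.

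The algorithm tries all possibilities for $B$ and for the pairs $(p_j,q_j)$, and returns the smallest support found. There are polynomially many possibilities. From now on we consider the correct one.

\paragraph{Algorithm-specific notation.}
An open community is \emph{local} if it is disjoint from $B$, and \emph{global} otherwise. The \emph{rows} are the sets $C\cap W_0$ for local $C$, called \emph{local rows}, and the sets $V\setminus C$ for global~$C$. The \emph{pieces} are the connected components of the hypergraph on $W_0\setminus B$ formed by the local rows. A vertex in no local row is a piece by itself.

A \emph{$j$-arrangement} of a set of pieces is an ordering of their vertices together with $p_j$ and $q_j$ that starts with $p_j$, ends with $q_j$, and has each piece as an interval. It is \emph{valid} if every row is an interval. A set of pieces is \emph{$j$-valid} if it has a valid $j$-arrangement. A sequence of distinct pieces is \emph{$j$-valid} if it has a valid $j$-arrangement that lists the pieces in the given order. Both properties are preserved when pieces are deleted.

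Both properties can be tested in polynomial time by the consecutive-ones test. For a set of pieces with union $Y\ne\emptyset$, we additionally require the pieces and the sets $Y$, $Y\cup\{p_j\}$, and $Y\cup\{q_j\}$ to be intervals. For a sequence, we also require this of the union of any two successive pieces, of the first piece together with $p_j$, and of the last piece together with~$q_j$.

\begin{lemma}\label{lem:partition}
\leavevmode
\begin{enumerate}
\item The pieces can be partitioned into possibly empty sets $U_1,\dots,U_k$ such that $U_j$ is $j$-valid.
\item Given a partition of the pieces into $z$ nonempty sets, each $j$-valid for some $j$, one can compute in polynomial time a support of excess at most $z+|B|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, note that a local row induces a connected subgraph of $S-B$. So every local row, and hence every piece, is an interval of the interior of one path~$S_j$. Let $U_j$ be the set of pieces on $S_j$.

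Let $C$ be global, and take $b\in C\cap B$. By~\eqref{eq:root}, $\rho(b)\in C\cap B\cap W_0$. Every inner vertex of $S_j$ that belongs to $C$ is connected to $\rho(b)$ in $S[C]$. It is therefore joined to $p_j$ or $q_j$ by a subpath of $S_j$ inside~$C$. This means that $V\setminus C$ is an interval of $S_j$. Thus $S_j$ is a valid $j$-arrangement of~$U_j$.

For the second statement, compute a valid arrangement of each of the $z$ sets and view it as a path. Let $A$ consist of these paths and a clique on~$B$. If $C$ is local, then $C\cap W_0$ is a subpath of one path. If $C$ is global, then $V\setminus C$ is an interval of every path. So each vertex of $C\cap W_0$ is joined within $C$ to the clique $C\cap B$. By Observation~\ref{obs:complete}, $F_0\cup A$ is a support. It has at most
\[
(n-|W_0|)+(|W_0\setminus B|+z)+\tbinom{|B|}{2}\ \le\ n-1+z+|B|^2
\]
edges.
\end{proof}

\subsection{The Structure of Valid Sequences}

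In this subsection we fix $j$. We write $p$ and $q$ for $p_j$ and $q_j$, and say ``valid'' for ``$j$-valid''. Let $T_j$ be the set of valid sequences of three pieces. The \emph{trace} of a row on a piece is their intersection.

\begin{lemma}\label{lem:triples}
A sequence of at least three distinct pieces is valid if and only if all its subsequences of length three belong to $T_j$.
\end{lemma}
\begin{proof}
Only the backward direction needs a proof. Fix a piece $X$ of the sequence. A row that meets $X$ is a \emph{left row} of $X$ if it contains $p$ or meets an earlier piece. It is a \emph{right row} of $X$ if it contains $q$ or meets a later piece. We call such a vertex or piece a \emph{witness} for the row.

Given two left rows, take a subsequence of length three that contains $X$ and the witnesses of both, as far as these are pieces. In a valid arrangement of this subsequence, both traces on $X$ are prefixes of~$X$. Hence the traces of the left rows form a chain under inclusion. The same holds for the right rows.

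Choose a left row and a right row with smallest traces, if such rows exist. Order $X$ as in a valid arrangement of a subsequence of length three that contains $X$ and their witnesses. In this order of $X$, every row is an interval, every left row contains the first vertex, and every right row contains the last vertex.

Order each piece in this way and concatenate the pieces between $p$ and~$q$. Let $x,y,z$ be vertices that appear in this order, and let $R$ be a row with $x,z\in R$. We show that $y\in R$. Let $X$ be the piece that contains~$y$.
\begin{itemize}
\item If $x,z\in X$, then $y\in R$ because $R$ is an interval of $X$.
\item If $x\in X$ and $z\notin X$, then $R$ is a right row of $X$. It contains the last vertex of $X$, and hence~$y$. The case $x\notin X$ and $z\in X$ is symmetric.
\item If $x,z\notin X$, take a subsequence of length three that contains the pieces of $x$, $y$, and $z$ (none is needed for $p$ or $q$). In a valid arrangement of it, $y$ lies between $x$ and $z$. So $y\in R$.\qedhere
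\end{itemize}
\end{proof}

Next, we show that $T_j$ can have only few patterns on valid sets, however large the pieces are. The \emph{pattern} of a list $X_1,\dots,X_h$ of distinct pieces is the relation
\[
\{(i_1,i_2,i_3)\in[h]^3:(X_{i_1},X_{i_2},X_{i_3})\in T_j\}.
\]

\begin{lemma}\label{lem:count}
There is an absolute constant $\lambda$ such that, for every $h\ge2$, the lists of $h$ pieces that form a valid set have at most $h^{\lambda h}$ different patterns.
\end{lemma}
\begin{proof}
Fix a valid arrangement $\pi$ of $\{X_1,\dots,X_h\}$. The \emph{border vertices} are $p$, $q$, and the first and last vertex of each piece in~$\pi$. Number them along $\pi$. We record the following:
\begin{itemize}
\item the order of the pieces in $\pi$, and which pieces are single vertices;
\item for each border vertex $x$, the largest number of a border vertex in a row whose first border vertex is $x$, or that there is no such row;
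\item the symmetric information for the rows whose last border vertex is $x$.
\end{itemize}
There are at most $h!\cdot2^h\cdot(2h+3)^{4h+4}\le h^{\lambda h}$ records. We show that the record determines the pattern.

First, it determines for distinct border vertices $x,y,z$ whether some row contains $x$ and $z$ but not~$y$. Say $x<z$. If $y$ lies between them, there is no such row. If $y<x$, there is one exactly if some row has its first border vertex in $(y,x]$ and contains a border vertex that is at least~$z$. The case $y>z$ is symmetric. So, for any ordering of a set of border vertices, the record determines whether all rows are intervals.

Call an arrangement of three pieces \emph{standard} if each piece is ordered as in $\pi$ or in reverse. It suffices to prove that $(X,Y,Z)\in T_j$ if and only if some standard arrangement of this sequence has the property that all rows are intervals of its border vertices. We restrict all rows to $\{p,q\}\cup X\cup Y\cup Z$.

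$(\Rightarrow)$ Let $\pi'$ be a valid arrangement of $(X,Y,Z)$. Consider the rows that contain some but not all vertices of $X$ and also a vertex outside~$X$. In both $\pi$ and $\pi'$, their traces are proper prefixes or suffixes of~$X$. Two such traces are at the same end of $X$ if and only if one contains the other. Hence, after possibly reversing it, the order of $X$ in $\pi$ puts each of these traces at the same end as $\pi'$ does. Using this order for $X$ in $\pi'$ keeps all rows intervals. We do the same for $Y$ and $Z$ and obtain a valid standard arrangement.

$(\Leftarrow)$ We show that such a standard arrangement is valid. A row that has at most one vertex or lies inside one piece is an interval. Let $R$ be any other row. Since $\pi$ is valid, each nonempty trace of $R$ is a prefix or a suffix of its piece. It thus contains a border vertex, and it is the whole piece if it contains both ends of the piece.

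Suppose that $R$ contains exactly one of two distinct ends of a piece. The border vertices in $R$ are consecutive and include one outside this piece. So the end that $R$ contains faces the other border vertices in~$R$. It follows that $R$ is an interval.
\end{proof}

Let $U$ be a set of pieces. The \emph{profile} of $X\in U$ is the set $A_X$ of all $(i,Y,Z)\in[3]\times U\times U$ such that inserting $X$ at position $i$ into $(Y,Z)$ gives a member of~$T_j$. Recall that a set family \emph{shatters} a set $D$ if every subset of $D$ is the intersection of $D$ with a member of the family. The \emph{VC-dimension} is the largest size of a shattered set.

\begin{lemma}\label{lem:vc}
There is an absolute constant $d$ with the following property. If all subsets of $U$ with at most $3d$ pieces are valid, then $\{A_X:X\in U\}$ has VC-dimension less than $d$.
\end{lemma}
\begin{proof}
Choose $d\ge4$ with $2^d-3d>(3d)^{3\lambda}$, and suppose that a set $D$ of size $d$ is shattered. Fix a list $L$ of the at most $2d$ pieces that occur in~$D$. There are $2^d-2d$ pieces outside $L$ whose profiles have pairwise different intersections with~$D$.

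Append any $d$ of them to $L$, in any order. The resulting list has at most $3d$ pieces, so it forms a valid set. Its pattern determines $A_X\cap D$ for each appended piece~$X$. Different choices therefore give different patterns. This yields at least $(2^d-3d)^d>(3d)^{3\lambda d}$ patterns, contradicting Lemma~\ref{lem:count}.
\end{proof}

\subsection{Finding a Large Valid Set}

We use Haussler's packing theorem~\cite{Hau95}. It states that if a family of subsets of an $m$-element set has VC-dimension at most $d$, and any two members differ in at least $\eta m$ elements, then the family has at most $e(d+1)(2e/\eta)^d$ members. Let $d$ be the constant of Lemma~\ref{lem:vc}, and set
\[
r=3d,\qquad \gamma=\frac{1}{r(7d+3)+1}.
\]

\begin{lemma}\label{lem:large}
Fix $k$. Suppose that we are given a nonempty set $J\subseteq[k]$ and a set $U$ of $N\ge1$ pieces. Suppose further that $U$ is a union of unknown sets $U_j$, $j\in J$, where $U_j$ is $j$-valid. Then we can find in polynomial time a nonempty subset of $U$ of size $\Omega(N^{\gamma^{|J|-1}})$ that is $j$-valid for some $j\in J$.
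\end{lemma}

The idea is to produce polynomially many \emph{test sets}. If one of them misses $U_j$, we can recurse on it with one class fewer. If all of them meet $U_j$, we show that certain pieces behave exactly like pieces of $U_j$. Step~1 below follows the approach to hypergraph coloring in~\cite{KSu03}. Step~2 uses the clustering behind the regularity lemma for bounded VC-dimension~\cite{FPS19}.

\begin{proof}
We use induction on $|J|$. For $|J|=1$, return $U$. If $N$ is below a suitable constant, return a single piece. Otherwise, fix $j\in J$ and let $M=\lfloor N^\gamma\rfloor$, which we may take to be large.

The algorithm performs the three steps below, and stops early if one of the bounds claimed there fails. It calls itself on every test set, with index set $J\setminus\{j\}$. Among the sets obtained from the steps and the calls, it returns a largest one that passes the validity test for some index in~$J$. There are $\Oh(N^r)$ test sets and the recursion has depth less than $k$. So the running time is polynomial, also on inputs that violate the hypothesis.

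Each test set has exactly $M$ pieces. If one of them is disjoint from $U_j$, then its recursive call returns $\Omega(M^{\gamma^{|J|-2}})$ pieces, which suffices. We may therefore assume that
\begin{equation}\label{eq:test}
\text{every test set contains a piece of } U_j .
\end{equation}
We show that the steps then produce a $j$-valid set of size at least $M$.

\textbf{Step 1: Removing small obstructions.}
We define \emph{bad} subsets of $U$ of size at most $r$, by decreasing size. A set of size $r$ is bad if it is not $j$-valid. A smaller set $Z$ is bad if there are at least $M$ pieces $X\in U\setminus Z$ for which $Z\cup\{X\}$ is bad. In this case, we choose $M$ of these pieces as a test set.

No subset of $U_j$ is bad. Otherwise, take a largest bad subset $Z\subseteq U_j$. Since $U_j$ is $j$-valid, $|Z|<r$. By~\eqref{eq:test}, the test set of $Z$ contains a piece of $U_j$, and this gives a larger bad subset of~$U_j$. In particular, the empty set is not bad.

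Compute greedily an inclusion-maximal set $U'\subseteq U$ without bad subsets, and let $N'=|U'|$. Every piece outside $U'$ forms a bad set with some $Z\subseteq U'$ of size less than~$r$. Since $Z$ is not bad, it accounts for fewer than $M$ pieces. Hence
\[
M^{1/\gamma}\le N\le N'+M(N'+1)^{r-1}\le M(N'+1)^r ,
\]
and so $N'\ge M^{7d+2}$. All subsets of $U'$ of size $r$, and hence all smaller ones, are $j$-valid. By Lemma~\ref{lem:vc}, the profiles with respect to $U'$ have VC-dimension less than~$d$.

\textbf{Step 2: Grouping similar pieces.}
Define the distance between $X,X'\in U'$ as $|A_X\mathbin{\triangle}A_{X'}|$, and let $\eta=M^{-7}$. Choose greedily a maximal set of \emph{centers} with pairwise distance greater than $3\eta N'^2$. The profiles are subsets of a set of size $3N'^2$, so there are $\Oh(M^{7d})$ centers by Haussler's theorem. Assign each piece to a center at distance at most $3\eta N'^2$.

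Split the pieces assigned to each center into \emph{groups} of exactly $M$ pieces, discarding fewer than $M$ pieces per center. Every group is a test set. In total, we discard $\Oh(M^{7d+1})\le N'/2$ pieces. So the number $g$ of groups satisfies $g\ge N'/(2M)\ge2M$. Any two pieces of a group have distance at most $6\eta N'^2$.

Call an ordered triple of distinct groups \emph{mixed} if their Cartesian product contains both a member and a non-member of~$T_j$. In that case, it contains a member and a non-member that differ in only one position~$i$. Let $X$ and $X'$ be their entries in this position, and let $Y$ and $Z$ be the two other entries. Then $X$ and $X'$ lie in the same group, and $(i,Y,Z)\in A_X\mathbin{\triangle}A_{X'}$. These data determine the triple of groups. Since $N'\le2Mg$, the number of mixed triples is at most
\[
g\cdot\frac{M^2}{2}\cdot6\eta N'^2\ \le\ 12\eta M^4g^3\ =\ \frac{12g^3}{M^3}.
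\]

\textbf{Step 3: Choosing representatives.}
Suppose that we select each group independently with probability $2M/g$. In expectation, we select $2M$ groups, and they contain at most $96$ mixed triples. By the method of conditional expectations, we find deterministically a selection in which the number of groups exceeds the number of mixed triples by at least $2M-96\ge M$. Delete one group from each mixed triple. At least $M$ groups remain, and no triple of them is mixed. Output an arbitrary piece from each remaining group.

\textbf{Correctness:}
By~\eqref{eq:test}, each remaining group contains a piece of~$U_j$. Choose one such piece per group. These pieces form a $j$-valid set, so they can be listed as a $j$-valid sequence. Replace each of them by the output piece from the same group. Since no triple of groups is mixed, all subsequences of length three still belong to~$T_j$. By Lemma~\ref{lem:triples}, the output is $j$-valid.
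\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:partition}, the set of all pieces satisfies the hypothesis of Lemma~\ref{lem:large} for $J=[k]$, and so does each of its nonempty subsets. We repeatedly apply Lemma~\ref{lem:large} to the remaining pieces and remove the set that it returns. Since $k\le6t$, a round with $N$ remaining pieces removes $\Omega(N^{\delta})$ of them. So $\Oh(N^{1-\delta})$ rounds halve their number, and after $\Oh(n^{1-\delta})$ rounds no piece is left. By Lemma~\ref{lem:partition}, we obtain a support of excess $\Oh(n^{1-\delta})+25t^2$.
\end{proof}

\section{Conclusion}

\MS{} is polynomial-time solvable for $t\le1$ and NP-hard for every larger fixed value of~$t$. The number of edges has an approximation scheme for $t=o(n/\log c)$, and not for $t\le\beta n/\ln c$ with any constant $\beta>0$, unless $\mathrm{P}=\mathrm{NP}$.

The main remaining gap concerns the excess that can be reached for fixed~$t$. The exponent $\delta$ in Theorem~\ref{thm:fixed} is very small, and we did not try to optimize it. In the other direction, Theorem~\ref{thm:coloring} shows that an excess of $\Oh(n^{a})$ for $t=2$ would give a coloring of 3-colorable graphs with $\Oh(n^{a})$ colors, for which the exponent $a=0.1537$ was reached recently~\cite{DKYY26}. Is coloring the only obstacle? For example, would a polylogarithmic coloring algorithm for graphs of bounded chromatic number give supports of polylogarithmic excess?

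Our algorithms also use that every pair of vertices may be joined at unit cost. It would be interesting to determine how well \textsc{Connectivity NWS} can be approximated for small $t$ when the available edges are restricted or weighted.

\end{document}
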